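\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\Del}{\Delta}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Small values of ternary quadratic forms]{Small values of indefinite ternary quadratic forms and the quantitative Oppenheim conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
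We give a short proof of W.~Kim's theorem that, for an indefinite ternary quadratic form $Q$ which is not extremely well approximable, the number of integral vectors $v$ of norm at most $T$ with $a<Q(v)<b$ is $\big(\mathsf C_Q(b-a)+\mathsf I_Q(a,b)\big)T+o(T)$.

The proof rests on an elementary bound for the number of primitive vectors at which $Q$ is small, obtained from one $6\times6$ determinant and the duality between lines and planes. This bound replaces the Margulis inequality, the avoidance estimates and the iteration of the original argument. It also gives Kim's moment estimate for the Margulis function, with an explicit exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a non-degenerate indefinite real quadratic form in $n\ge3$ variables. It is called \emph{irrational} if no nonzero multiple of it has integer coefficients. By Margulis' solution of the Oppenheim conjecture \cite{Mar89}, such a form takes a dense set of values on $\bZ^n$. The quantitative problem asks how often a given interval is hit. Fix a norm on $\bR^n$, let $B(T)$ be its ball of radius $T$ about the origin, and put
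$$N_Q(a,b,T):=\#\{v\in\bZ^n\cap B(T): a<Q(v)<b\}.$$

For irrational $Q$, Dani and Margulis \cite{DM93} proved that $N_Q(a,b,T)$ is asymptotically at least the volume of the corresponding region. Eskin, Margulis and Mozes \cite{EMM98} proved the matching upper bound, except in signatures $(2,2)$ and $(2,1)$, where they found counterexamples. Under a Diophantine condition, they later settled the first of these cases \cite{EMM05}, and Kim \cite{Kim24} settled the second. Here we give a short proof of Kim's theorem. From now on $n=3$.

\begin{defi}
Let $M>1$. The form $Q$ is of \emph{type $M$} if there is $c>0$ such that
$$\|Q-\gamma Q'\|\ge c\|Q'\|^{-M}$$
for all integral forms $Q'$ with the signature of $Q$. Here $\gamma=(\det Q/\det Q')^{1/3}$, and the norm of a form is the largest absolute value of a coefficient. A form which is of no type $M$ is \emph{extremely well approximable} (EWA).
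\end{defi}

Rational forms are EWA. A line through the origin is \emph{isotropic} if $Q$ vanishes on it, and a plane through the origin is \emph{degenerate} if the restriction of $Q$ to it is, up to sign, the square of a linear form. Let $\widetilde N_Q(a,b,T)$ count those vectors in the definition of $N_Q(a,b,T)$ which lie on no rational isotropic line and on no rational degenerate plane. The following two theorems are the main results of \cite{Kim24}.

\begin{thm}[Modified count]\label{thm:modified}
If the indefinite ternary form $Q$ is not EWA and $a<b$, then
$$\lim_{T\to\infty}\frac{\widetilde N_Q(a,b,T)}{T}=\mathsf C_Q(b-a),\qquad\text{where}\quad \mathsf C_Q:=\int_{\{Q=0\}\cap B(1)}\frac{d\,\mathrm{area}}{\|\nabla Q\|}>0.$$
\end{thm}

\begin{thm}[Complete count]\label{thm:complete}
Under the same hypotheses there is a constant $\mathsf I_Q(a,b)\ge0$ such that
$$\lim_{T\to\infty}\frac{N_Q(a,b,T)}{T}=\mathsf C_Q(b-a)+\mathsf I_Q(a,b).$$
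\end{thm}

\subsection{Moments of Margulis functions}
Let $X=\SL_3(\bR)/\SL_3(\bZ)$ be the space of unimodular lattices in $\bR^3$. The form
$$Q_0(v):=v_2^2-2v_1v_3$$
is preserved by the matrices
$$a_t:=\begin{pmatrix}e^t&&\\&1&\\&&e^{-t}\end{pmatrix},\qquad u_r:=\begin{pmatrix}1&r&r^2/2\\&1&r\\&&1\end{pmatrix}.$$
Both theorems are unaffected by scaling $Q$. So we assume throughout that $\det Q=\det Q_0=-1$, and we write $Q=Q_0\circ g$ with $g\in\SL_3(\bR)$. Put $\Del:=g\bZ^3$. Its dual lattice is $\Del^*=g^*\bZ^3$, where $g^*$ denotes the inverse transpose.

Kim derives the counting theorems from a moment estimate. For $\eta>0$ let $\cH_{\eta,M}$ consist of $0$ and the \emph{quasi-null} vectors, those with $|Q_0(v)|<\eta\|v\|^{-50M}$. Set
$$\widehat\alpha_{\eta,M}(h;\Del):=\max\Big\{\sup_{v\in\Del\setminus\cH_{\eta,M}}\|hv\|^{-1},\ \sup_{v\in\Del^*\setminus\cH_{\eta,M}}\|h^*v\|^{-1}\Big\}.$$
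We recover his estimate in the following form.

\begin{thm}[Moment estimate]\label{thm:moment}
If $Q$ is of type $M$, $\eta>0$ and $0<\delta<\frac1{500M^2}$, then
$$\sup_{t>0}\int_{-1}^1\widehat\alpha_{\eta,M}(a_tu_r;\Del)^{1+\delta}\,dr<\infty.$$
\end{thm}

\subsection{Small values at primitive vectors}
In \cite{Kim24} the moment estimate is proved by constructing an auxiliary height function which satisfies a Margulis inequality off an exceptional set. That set is controlled by an effective avoidance theorem for periodic orbits, and the two estimates are iterated over a sequence of time steps. We use none of this. All three theorems above will be deduced from the next one, whose proof is elementary.

\begin{thm}[Small values]\label{thm:small}
Let $Q$ be of type $M$. For $R\ge1$ and $0<\eps\le1$,
$$\#\{v\in\bZ^3\text{ primitive}: \|v\|\le R,\ |Q(v)|\le\eps\}\ll_{Q,M} R\eps^{\frac1{14}}+R^{1-\frac1{10M}}.$$
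\end{thm}

Theorems \ref{thm:modified} and \ref{thm:complete} follow from it directly, without Theorem \ref{thm:moment} and without quasi-null vectors. Their only deep input is the equidistribution of $a_tu_r\Del$ against \emph{bounded} test functions (Theorem \ref{thm:shah}). Such a statement is also used in \cite{Kim24}. It holds for every irrational form, including those for which the counting theorems fail. Our argument also allows a weaker Diophantine condition (Remark \ref{rem:weaker}).

\subsection{Related results}
Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY25} obtained a polynomial error term by combining effective equidistribution with an adaptation of the arguments of \cite{EMM98,EMM05,Kim24}. Kim and Oh extended the method of auxiliary heights and avoidance to determinant values \cite{KO26b}, and presented a streamlined version of it in signature $(2,2)$ \cite{KO26a}. We know of no earlier proof of Theorem \ref{thm:modified} that is independent of this method.

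Theorem \ref{thm:small} counts rational points near a conic, and several of our ideas are borrowed. The determinant method goes back to Swinnerton-Dyer and to Bombieri and Pila \cite{BP89}. It was applied to rational points near curves by Huxley \cite{Hux94} and Heath-Brown \cite{HB09}; see also \cite{AM22}. Huxley's bound for general curves gives $R^{1+o(1)}$ in our range. Passing to the dual curve is a known device in that subject (see \cite{Hux94,Hua15}), and it parallels the inequalities between the heights of lines and planes in \cite{EMM98}. The fact that five nearly isotropic vectors produce a rational form close to $Q$ is used in \cite{Kim24}, following a similar step in \cite{EMM05}. Enlarging an interval until a polynomial reaches a fixed size is the mechanism of the linearization technique \cite{DM93}. Our contribution is to combine these ideas into Proposition \ref{prop:cover} and the absorption argument of Section \ref{sec:small}. The passage from equidistribution to counting follows the scheme of \cite{DM93,EMM98}, and the count on exceptional subspaces is essentially that of \cite{Kim24}. We include proofs of both.

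\subsection{Structure of the paper}
Section \ref{sec:prelim} contains elementary lemmas and an outline. In Section \ref{sec:cover} we cover the vectors at which $Q$ is small by few rational planes, and in Section \ref{sec:small} we deduce Theorem \ref{thm:small}. Section \ref{sec:moment} proves Theorem \ref{thm:moment}. Section \ref{sec:count}, which does not depend on Section \ref{sec:moment}, proves Theorems \ref{thm:modified} and \ref{thm:complete}.

\section{Preliminaries and overview of the proofs}\label{sec:prelim}

We fix $Q=Q_0\circ g$ of type $M$ and put $\beta:=\frac1{10M}$. Implied constants may depend on $g$ and $M$. The norm $\|\cdot\|$ on $\bR^3$ is Euclidean; in Theorem \ref{thm:moment} another choice would only change $\eta$ and the constants. We write $|E|$ for the Lebesgue measure of $E\subset\bR$.

\subsection{Coordinates}
For $v_3\ne0$ put $\rho(v):=-v_2/v_3$. Computing the last two coordinates of $a_tu_rv$ and using the invariance of $Q_0$, we find for $T=e^t$ that
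\begin{equation}\label{eq:coord}
a_tu_rv=h\cdot\big(\tfrac12(\xi^2-\kappa),\ \xi,\ 1\big),\qquad h=\frac{v_3}T,\quad \xi=T(r-\rho(v)),\quad\kappa=\frac{Q_0(v)}{h^2}.
\end{equation}
The involution $Jv:=(v_3,-v_2,v_1)$ lies in $\SL_3(\bR)$, preserves $Q_0$ and $\|\cdot\|$, and satisfies $(a_tu_r)^*=Ja_tu_rJ$. In particular, whatever we prove for $\Del$ and $\Del^*$ also holds for $J\Del$ and $J\Del^*$, on replacing $g$ by $Jg$.

For $R,T,\eps>0$ define
$$S(R,\eps):=\{v\in\bR^3: R\le\|v\|\le2R,\ |Q_0(v)|\le\eps\},$$
$$\sigma_T(v):=\max\big\{\|v\|/T,\ |Q_0(v)|^{1/2}\big\}.$$

\subsection{Isotropic subspaces and the Diophantine condition}
With $z=(1,0,1)$ we have $Q_0(v)=\|v\|^2-(v\cdot z)^2$, so $|Q_0(v)|\le\|v\|^2$. Given $n\neq0$, choose an orthonormal basis $e,e'$ of $n^\perp$ with $e\cdot z=0$. Since $(e'\cdot z)^2+(n\cdot z)^2/\|n\|^2=2$, we get
\begin{equation}\label{eq:plane}
Q_0(xe+ye')=x^2-\theta y^2,\qquad\theta=\frac{Q_0(n)}{\|n\|^2}\in[-1,1].
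\end{equation}
Thus $n^\perp$ is degenerate for $Q_0$ exactly when $Q_0(n)=0$.

Let $A$ be the symmetric matrix of $Q$. Then $A^{-1}$ is the matrix of $Q_0\circ g^*$.

\begin{lem}\label{lem:four}
The form $Q$ has at most four rational isotropic lines and at most four rational degenerate planes.
\end{lem}
\begin{proof}
A smooth conic is determined by any five of its points, through linear equations which are rational if the points are. So five rational isotropic lines would make $A$ proportional to a rational matrix. By \eqref{eq:plane}, five rational degenerate planes would do the same for $A^{-1}$, hence for $A$.
\end{proof}

\begin{lem}\label{lem:dioph}
Let $\Lambda\in\{\Del,\Del^*\}$ and let $F\ne0$ be a quadratic form with $F(\Lambda)\subset2\bZ$. Then $\|F-\lambda Q_0\|\gg\|F\|^{-2M}$ for all $\lambda\in\bR$.
\end{lem}
\begin{proof}
In the basis of $\Lambda$ given by $g$ or $g^*$, the form $F$ has an integral symmetric matrix $A'\ne0$. It suffices to show that, for all such matrices and all $\lambda$,
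$$\|A'-\lambda A\|\gg\|A'\|^{1-M},\qquad\|A'-\lambda A^{-1}\|\gg\|A'\|^{1-2M}.$$
In each case we may assume that the left side, which we call $\tau$, is less than a small constant. Then $|\lambda|\asymp\|A'\|\ge1$ and $A'$ is invertible. Changing both signs, we may take $\lambda>0$.

In the first case $A'/\lambda=A+O(\tau/\lambda)$. So $A'$ has the signature of $A$, and its multiple of determinant $-1$ is also $A+O(\tau/\lambda)$. Hence $\tau/\lambda\gg\|A'\|^{-M}$. In the second case $\adj A'=-\lambda^2A+O(\tau\lambda)$, and the first inequality gives $\tau\lambda\gg\|\adj A'\|^{1-M}\gg\|A'\|^{2-2M}$.
\end{proof}

\subsection{Lattice points on planes}
We use Blichfeldt's inequality. Let $\Lambda$ be a lattice in a Euclidean space of dimension $d$, and let $C$ be a bounded convex set containing $0$. If $\Lambda\cap C$ spans the space, then
\begin{equation}\label{eq:blich}
\#(\Lambda\cap C)\le(d+1)!\operatorname{vol}(C)/\covol(\Lambda).
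\end{equation}
Indeed, a triangulation of the convex hull using all $N$ of these points has at least $N-d\ge N/(d+1)$ simplices, each of volume at least $\covol(\Lambda)/d!$. The case $d=3$ gives the following.

\begin{lem}\label{lem:ball}
For every $\Lambda\in X$, the points of $\Lambda$ of norm at most $C$ lie on $O_C(1)$ $\Lambda$-rational planes. The implied constant does not depend on $\Lambda$.
\end{lem}

\begin{lem}\label{lem:plane}
Let $\Lambda\in X$, let $n\in\Lambda^*$ be primitive, and let $R,\eps>0$. Outside at most two lines through the origin, the set $\Lambda\cap n^\perp\cap S(R,\eps)$ has
$$O\big((\sqrt\eps+\eps)/\sigma_R(n)\big)$$
points. The implied constant is absolute.
\end{lem}
\begin{proof}
Use the coordinates \eqref{eq:plane} and put $\ell:=\min\{\sqrt\eps,\ \eps/(R\sqrt{|\theta|})\}$. Let $xe+ye'\in S(R,\eps)$.

If $\theta\ge0$, the two numbers $|x\pm\sqrt\theta y|$ have product at most $\eps$, and the larger is $|x|+\sqrt\theta|y|\ge R\sqrt\theta$. So the smaller is at most $\ell$. If $\theta<0$, then $\eps\ge x^2+|\theta|y^2\ge|\theta|R^2$, so $|x|\le\sqrt\eps=\ell$.

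In both cases $|y|\le2R$, so $n^\perp\cap S(R,\eps)$ is covered by two parallelograms centered at $0$, each of area $8R\ell$. The lattice $\Lambda\cap n^\perp$ has covolume $\|n\|$. By \eqref{eq:blich}, its points in either parallelogram lie on one line through $0$, or else their number is
\[
\ll\frac{R\ell}{\|n\|}=\min\Big\{\frac{\sqrt\eps R}{\|n\|},\ \frac{\eps}{|Q_0(n)|^{1/2}}\Big\}\le\frac{\sqrt\eps+\eps}{\sigma_R(n)}.\qedhere
\]
\end{proof}

\subsection{Outline of the proofs}
View the vectors of $\Del\cap S(R,\eps)$ as points near the conic $Q_0=0$, parametrized by $\rho$. An arc of length $1/R$ accounts for $O(1)$ rational planes, so we first show that few such arcs are occupied. Five nearby points determine an integral form $F$. On a suitable longer arc, integrality forces $F$ to vanish at \emph{all} of our points, which confines them to a small sublevel set of a quartic polynomial. The Diophantine condition serves only to ensure that this longer arc has bounded length.

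Next we count the points on these planes. By Lemma \ref{lem:plane}, a plane carries many primitive points only if $Q_0$ is small at its normal vector. This is the same counting problem for $\Del^*$, but it enters with a factor $\sqrt\eps$ and can be absorbed.

Finally, the Siegel transform is large only because of lines and planes with small $\sigma_T$, and Theorem \ref{thm:small} bounds their total contribution.

\section{Covering by rational planes}\label{sec:cover}

\begin{prop}[Covering estimate]\label{prop:cover}
Let $\Lambda\in\{\Del,\Del^*\}$, $R>0$ and $0<\eps\le1$. Then $\Lambda\cap S(R,\eps)$ is contained in a union of $O(R\eps^{1/14}+R^{1-\beta})$ $\Lambda$-rational planes.
\end{prop}

\subsection{Reduction to a separated set}
For $R<2$ the set has $O(1)$ points and is empty unless $R\gg1$, so we assume $R\ge2$. Using the symmetries $J$ and $v\mapsto-v$, it is enough to cover
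$$S:=\{v\in\Lambda\cap S(R,\eps):|v_1|\le v_3\}.$$
For $v\in S$ we have $R^2\le\|v\|^2=Q_0(v)+(v_1+v_3)^2\le1+4v_3^2$. Hence $R/3\le v_3\le2R$ and $|\rho(v)|\le6$. Put $g_r:=a_{\log R}u_r$. In the expression \eqref{eq:coord} for $g_rv$ we then have
\begin{equation}\label{eq:sizes}
\tfrac13\le h\le2,\qquad\xi=R(r-\rho(v)),\qquad|\kappa|\le9\eps.
\end{equation}

Let $\cA$ be a maximal subset of $\rho(S)$ whose elements are at mutual distance at least $1/R$. Each $v\in S$ satisfies $|\rho(v)-r|\le1/R$ for some $r\in\cA$, and then $\|g_rv\|\le11$. Lemma \ref{lem:ball}, applied to the lattices $g_r\Lambda$, shows that $S$ lies on $O(\#\cA)$ rational planes. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\#\cA\ll R/L,\qquad\text{where}\quad L:=c\min\{\eps^{-1/14},R^{\beta}\}
\end{equation}
and $c\in(0,1)$ is a small constant. This is trivial if $L<1$, so we assume $L\ge1$. Note that $L\le R$ and
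\begin{equation}\label{eq:L}
\eps L^{10}\le c^{14}L^{-4}.
\end{equation}

\subsection{An auxiliary conic}

\begin{lem}\label{lem:local}
If $c$ is small enough, then for every $r\in\cA$ there is $d\in[L,R]$ such that
$$\#\{r'\in\cA:|r'-r|\le d/R\}\ll d/L.$$
\end{lem}
\begin{proof}
The implied constants in this proof do not depend on $c$. If at most four elements of $\cA$ are within $L/R$ of $r$, take $d=L$. Otherwise there are $w^{(1)},\dots,w^{(5)}\in g_rS$ whose parameters in \eqref{eq:sizes} satisfy $|\xi_i|\le L$ and $|\xi_i-\xi_j|\ge1$ for $i\ne j$.

\smallskip
\textbf{Step 1: an integral form.}
Consider the following basis of the space of quadratic forms:
$$\nu(w)=(\nu_0(w),\dots,\nu_5(w)):=\big(w_3^2,\ w_2w_3,\ w_2^2,\ 2w_1w_2,\ 4w_1^2,\ Q_0(w)\big).$$
For $w$ written as in \eqref{eq:coord},
\begin{equation}\label{eq:nu}
\nu(w)=h^2\big(1,\ \xi,\ \xi^2,\ \xi^3-\kappa\xi,\ (\xi^2-\kappa)^2,\ \kappa\big).
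\end{equation}
Define a quadratic form $F$ by expanding a determinant along its last row:
$$F(w):=\det\big(\nu(w^{(1)}),\dots,\nu(w^{(5)}),\nu(w)\big)=\sum_{j=0}^4c_j\nu_j(w)+\lambda Q_0(w).$$
This determinant is $\pm16$ times the one formed with the six monomials $w_iw_j$. The latter is unchanged when an element of $\SL_3(\bR)$ is applied to all six vectors, and it is an integer when they lie in $\bZ^3$. Therefore
\begin{equation}\label{eq:integral}
F(g_r\Lambda)\subset16\bZ.
\end{equation}
At the five chosen points, $\nu_j=O(L^j)$ for $j\le4$ and $\nu_5=O(\eps)$. So the cofactors satisfy
\begin{equation}\label{eq:cof}
|\lambda|\ll L^{10},\qquad|c_j|\ll\eps L^{10-j}\quad(0\le j\le4).
\end{equation}
Moreover, by \eqref{eq:nu},
$$\lambda=(h_1\cdots h_5)^2\Big(\prod_{i<j}(\xi_j-\xi_i)+O(\eps L^8)\Big).$$
For small $c$ this is nonzero by \eqref{eq:L}. Thus $F\ne0$.

\smallskip
\textbf{Step 2: the choice of $d$.}
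Put $p(\xi):=\sum_{j=0}^4c_j\xi^j$ and $\|p\|_d:=\max_j|c_j|d^j$. By \eqref{eq:L} and \eqref{eq:cof}, $\|p\|_L<\frac12$ for small $c$.

We claim that $\|p\|_R>\frac12$. Suppose not. Since $\nu_j\circ a_{\log R}=R^{j-2}\nu_j$ for $j\le4$, and $|r|\le6$, we get
$$\|F\circ g_r-\lambda Q_0\|\ll R^{-2},\qquad\text{and hence}\quad\|F\circ g_r\|\ll L^{10}.$$
By \eqref{eq:integral}, Lemma \ref{lem:dioph} applies to $F\circ g_r$. It gives $R^{-2}\gg L^{-20M}\ge c^{-20M}R^{-2}$, which is false for small $c$. This proves the claim. By continuity there is $d\in[L,R]$ with $\|p\|_d=\frac12$.

\smallskip
\textbf{Step 3: all nearby points lie on the conic $F=0$.}
Let $w\in g_rS$ have $|\xi|\le d$. By \eqref{eq:nu}, \eqref{eq:cof} and \eqref{eq:L},
$$h^{-2}F(w)=p(\xi)+\kappa\big(\lambda-c_3\xi-2c_4\xi^2+c_4\kappa\big)=p(\xi)+O(c^{14}L^{-4}).$$
As $|p(\xi)|\le\frac52$ and $h\le2$, we have $|F(w)|<16$ for small $c$. So $F(w)=0$ by \eqref{eq:integral}, and the same display now gives
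$$|p(\xi)|\ll L^{-4}.$$

\smallskip
\textbf{Step 4: counting.}
Let $N$ be the cardinality in the statement. We may assume $N\ge5$. By Step 3 there are $N$ points of $[-d,d]$, at mutual distance at least $1$, at which $|p|\ll L^{-4}$. Five of them are at mutual distance at least $k:=\lfloor(N-1)/4\rfloor$. Lagrange interpolation at these five points gives
$$\tfrac12=\|p\|_d\ll L^{-4}(d/k)^4.$$
Hence $N\le8k\ll d/L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
The intervals $[r-d/R,\,r+d/R]$ given by Lemma \ref{lem:local} cover $\cA$ and lie in $[-7,7]$. Take a minimal subfamily with the same union. No point lies in three of its members, so their total length is at most $28$. Each member $I$ contains $O(|I|R/L)$ elements of $\cA$. This proves \eqref{eq:goal}.
\end{proof}

\section{Proof of the estimate for small values}\label{sec:small}

Let $\cV$ be the disjoint union of the sets of primitive vectors of $\Del$ and of $\Del^*$, and let $Y_0>0$ be the least norm of an element of $\cV$. Thus $\sigma_T\ge Y_0/T$ on $\cV$. For $R,T,Y>0$ and $0<\eps,\tau\le1$ put
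$$\Pi(R,\eps):=\#\{v\in\cV:\|v\|\le R,\ |Q_0(v)|\le\eps\},$$
$$W_T(Y,\tau):=\frac1T\sum_{\substack{v\in\cV\\ Y/T\le\sigma_T(v)\le\tau}}\frac1{\sigma_T(v)}.$$
Grouping the terms according to $s/2<\sigma_T(v)\le s$ gives
\begin{equation}\label{eq:dyadic}
W_T(Y,\tau)\le2\sum_{\substack{s=\tau,\,\tau/2,\,\tau/4,\dots\\ sT\ge Y}}\frac{\Pi(sT,s^2)}{sT}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We show that for all $R>0$ and $0<\eps\le1$,
\begin{equation}\label{eq:Pi}
\Pi(R,\eps)\ll R\eps^{1/14}+R^{1-\beta}.
\end{equation}
Let $T_0>0$ and $0<\tau_0\le1$, and put $W:=\sup_{0<T\le T_0}W_T(Y_0,\tau_0)$. This is finite, being at most $\sum_{v\in\cV,\,\|v\|\le T_0}\|v\|^{-1}$. Until $\tau_0$ is fixed, implied constants depend on neither $T_0$ nor $\tau_0$.

Let $R\le T_0$ and $\Lambda\in\{\Del,\Del^*\}$. Cover $\Lambda\cap S(R,\eps)$ by distinct planes $n^\perp$ as in Proposition \ref{prop:cover}, with $n\in\Lambda^*$ primitive. By Lemma \ref{lem:plane}, each plane contains at most $4+O(\sqrt\eps/\sigma_R(n))$ primitive vectors of this set. The second term is $O(\sqrt\eps/\tau_0)$ if $\sigma_R(n)>\tau_0$, and its sum over all the other planes is $O(\sqrt\eps RW)$. Adding the resulting bounds for the radii $R/2,R/4,\dots$ and for both lattices, we obtain
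\begin{equation}\label{eq:boot}
\Pi(R,\eps)\ll\Big(1+\frac{\sqrt\eps}{\tau_0}\Big)\big(R\eps^{1/14}+R^{1-\beta}\big)+\sqrt\eps RW\qquad(R\le T_0).
\end{equation}
Insert this into \eqref{eq:dyadic}. For $T\le T_0$ we get
$$W_T(Y_0,\tau_0)\ll\sum_{\substack{s=\tau_0,\,\tau_0/2,\dots\\ sT\ge Y_0}}\big(s^{1/7}+(sT)^{-\beta}+sW\big)\ll1+\tau_0W.$$
So $W\le C(1+\tau_0W)$ for a constant $C\ge1$ independent of $T_0$ and $\tau_0$. Fix $\tau_0=1/(2C)$. Then $W\le2C$ for every $T_0$, and \eqref{eq:boot} becomes \eqref{eq:Pi}.
\end{proof}

Inserting \eqref{eq:Pi} into \eqref{eq:dyadic} gives the form of the estimate that we shall use.

\begin{cor}\label{cor:W}
For $T,Y>0$ and $0<\tau\le1$ we have $W_T(Y,\tau)\ll\tau^{1/7}+Y^{-\beta}$.
\end{cor}

\section{Proof of the moment estimate}\label{sec:moment}

The moment estimate now follows from a union bound.

\begin{lem}\label{lem:short}
Let $T=e^t\ge1$, $\tau>0$ and $v\ne0$. The set $E:=\{r\in[-1,1]:\|a_tu_rv\|\le\tau\}$ is empty unless $\sigma_T(v)\le3\tau$, and
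$$|E|\ll\frac{\tau}{T\sigma_T(v)}.$$
\end{lem}
\begin{proof}
For $r\in E$ we have $\|v\|\le3\|u_rv\|\le3T\tau$ and $|Q_0(v)|\le\tau^2$, which is the first assertion. Write $u_rv=(q(r),q'(r),v_3)$, where $q(r)=v_1+v_2r+\frac12v_3r^2$. On $E$ we have $|q|\le\tau/T$ and $|q'|\le\tau$.

We first show $|E|\ll\tau/\|v\|$. If $|v_3|\ge\|v\|/6$, this holds because $q'$ has slope $v_3$. Otherwise any $r\in E$ gives $\|v\|/3\le\|u_rv\|\le2\tau+\|v\|/6$, so $\|v\|\le12\tau$ and the bound is trivial.

It remains to show $|E|\ll\tau/(T|D|^{1/2})$ when $D:=Q_0(v)=(q')^2-2v_3q$ is nonzero. If $|D|\ge4|v_3|\tau/T$, then $(q')^2\ge|D|/2$ on $E$, and the bound follows since $q$ has at most two monotone branches. Otherwise $(q')^2\le6|v_3|\tau/T$ on $E$, so $|E|\ll(\tau/(T|v_3|))^{1/2}\ll\tau/(T|D|^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Let $T=e^t$, and let $0<\tau\le\frac13$ be so small that $Y:=(\eta/\tau^2)^{1/(100M)}\ge1$. Suppose that $\widehat\alpha_{\eta,M}(a_tu_r;\Del)>1/\tau$. Since $(a_tu_r)^*=Ja_tu_rJ$, there is $v\notin\cH_{\eta,M}$ in $\Del$ or in $J\Del^*$ with $\|a_tu_rv\|<\tau$. Then $\eta\|v\|^{-50M}\le|Q_0(v)|\le\tau^2$, so $\|v\|\ge Y^2$.

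Write $v=kv_0$ with $v_0$ primitive and $k\ge1$. Either $\|v_0\|\ge Y$, in which case $\sigma_T(v_0)\ge Y/T$, or $k\ge Y$, in which case $\|a_tu_rv_0\|<\tau/Y$. As $J$ preserves $\sigma_T$, Lemma \ref{lem:short} and Corollary \ref{cor:W} give
$$\big|\{r\in[-1,1]:\widehat\alpha_{\eta,M}(a_tu_r;\Del)>1/\tau\}\big|\ll\tau W_T(Y,3\tau)+\frac\tau YW_T(Y_0,1)\ll_\eta\tau^{1+\frac1{500M^2}},$$
uniformly in $t>0$. Integrating this tail bound proves the theorem.
\end{proof}

\section{Equidistribution and counting}\label{sec:count}

\subsection{Equidistribution of the Siegel transform}
Let $m_X$ be the invariant probability measure on $X$. We quote two results. The first is Siegel's formula \cite{Sie45}: for $f\in C_c(\bR^3\setminus\{0\})$, the continuous function $\widetilde f(\Lambda):=\sum_{v\in\Lambda\setminus\{0\}}f(v)$ satisfies $\int_X\widetilde f\,dm_X=\int_{\bR^3}f$. The second is a consequence of Ratner's measure classification \cite{Rat91}.

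\begin{thm}[Dani--Margulis, Shah]\label{thm:shah}
Let $Q$ be irrational. For every bounded interval $I$ and every bounded continuous function $\varphi$ on $X$,
$$\lim_{t\to\infty}\int_I\varphi(a_tu_r\Del)\,dr=|I|\int_X\varphi\,dm_X.$$
\end{thm}

Indeed, the orbit $\operatorname{SO}(Q_0)^\circ\Del$ is dense in $X$ by \cite{DM89}, so \cite[Theorem 1.4]{Sha96} applies. Integer times $t$ suffice there, since for $\varphi\in C_c(X)$ the family $\{\varphi\circ a_s:0\le s\le1\}$ is compact in the uniform norm.

Let $\Del^\circ$ be the set of nonzero vectors of $\Del$ lying on no $\Del$-rational line or plane that is isotropic, respectively degenerate, for $Q_0$. Put
$$\widehat f(t,r):=\sum_{v\in\Del^\circ}f(a_tu_rv).$$

\begin{prop}\label{prop:siegel}
Let $f\ge0$ be continuous with compact support in $\{w_3>0\}$, and let $I$ be a bounded interval. Then
$$\lim_{t\to\infty}\int_I\widehat f(t,r)\,dr=|I|\int_{\bR^3}f.$$
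\end{prop}
\begin{proof}
Let $T=e^t$ be large. Constants may now depend on $f$ and $I$. By \eqref{eq:coord}, if $f(a_tu_rv)\ne0$ and $r\in I$, then $|r-\rho(v)|\ll1/T$ and $v$ belongs to
$$S_T:=\{v\in\bR^3:T/C\le v_3\le\|v\|\le CT,\ |Q_0(v)|\le C\}$$
for a constant $C\geq1$. In particular, each vector contributes $O(1/T)$ to the integral.

\smallskip
\textit{Lower bound.}
By Lemma \ref{lem:four} and \eqref{eq:plane}, every $v\in S_T\cap(\Del\setminus\Del^\circ)$ is within distance $O(1)$ of one of at most eight fixed lines. So $\rho(v)$ is within $O(1/T)$ of one of at most eight fixed numbers. Hence $\widehat f(t,r)=\widetilde f(a_tu_r\Del)$ for all $r\in I$ outside a set of measure $O(1/T)$. For each $K>0$, Theorem \ref{thm:shah} gives
$$\liminf_{t\to\infty}\int_I\widehat f(t,r)\,dr\ge|I|\int_X\min\{\widetilde f,K\}\,dm_X.$$
Now let $K\to\infty$ and use Siegel's formula.

\smallskip
\textit{Upper bound.}
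Fix $0<\tau\le1$ and $Y>0$. Call a line $\bR v$, with $v\in\Del$ primitive, \emph{rich} if $\sigma_T(v)\le\tau$. Call a plane $n^\perp$, with $n\in\Del^*$ primitive, \emph{rich} if $\sigma_T(n)\le\tau$. Let $\Omega$ be the set of vectors in $\Del^\circ\cap S_T$ that lie on no rich line or plane.

Since $\sigma_T(kv)=|k|\sigma_T(v)$, a line $\bR v$ contains $O(1/\sigma_T(v))$ points of $\Del\cap S_T$. The set $S_T$ is covered by $O(1)$ sets $S(R,C)$ with $R\asymp T$. So by Lemma \ref{lem:plane}, a plane $n^\perp$ contains $O(1/\tau+1/\sigma_T(n))$ points of $\Del\cap S_T$ outside the rich lines. This has two consequences.

First, every rational plane contains $O(1/\tau)$ points of $\Omega$. By Lemma \ref{lem:ball}, there is $K=O(1/\tau)$, independent of $t$ and $r$, such that
$$\sum_{v\in\Omega}f(a_tu_rv)\le\min\{\widetilde f(a_tu_r\Del),K\}.$$

Second, a rich line or plane that meets $\Del^\circ$ is given by a vector of $\cV$ at which $Q_0\neq0$. Therefore
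$$\#\big((\Del^\circ\cap S_T)\setminus\Omega\big)\ll\sum_{\substack{v\in\cV,\ Q_0(v)\ne0\\ \sigma_T(v)\le\tau}}\frac1{\sigma_T(v)}.$$
Only finitely many $v\in\cV$ have $\|v\|<Y$. So once $T$ is large, every $v\in\cV$ with $Q_0(v)\ne0$ has $\sigma_T(v)\ge Y/T$, and the last sum is at most $TW_T(Y,\tau)$.

Combining these two facts with Theorem \ref{thm:shah}, Siegel's formula and Corollary \ref{cor:W}, we obtain
$$\limsup_{t\to\infty}\int_I\widehat f(t,r)\,dr\le|I|\int_{\bR^3}f+O(\tau^{1/7}+Y^{-\beta}).$$
Let $\tau\to0$ and $Y\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:modified}}
Let $\mu$ be the measure $d\,\mathrm{area}/\|\nabla Q_0\|$ on the cone $\{Q_0=0\}$. On $\{v_3>0\}$ take $(v_3,\rho,q)$, with $q=Q_0(v)$, as coordinates. Lebesgue measure is then $\frac12\,dv_3\,d\rho\,dq$, so by the coarea formula $d\mu=\frac12\,dv_3\,d\rho$ on this part of the cone. We claim that
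\begin{equation}\label{eq:vague}
\frac1T\sum_{v\in\Del^\circ}\delta_{(v/T,\,Q_0(v))}\longrightarrow\mu\otimes\mathrm{Leb}\qquad\text{vaguely on }(\bR^3\setminus\{0\})\times\bR.
\end{equation}

Take nonnegative $\chi\in C_c((0,\infty)\times\bR)$ and $\psi\in C_c(\bR)$ with $\int\psi=1$. The function
$$f(w):=w_3\,\psi(w_2)\,\chi(w_3,Q_0(w))$$
has compact support in $\{w_3>0\}$, and $\int f=\frac12\int\chi$. By \eqref{eq:coord}, for $v_3>0$ and $T=e^t$,
$$\int_{\bR}f(a_tu_rv)\,dr=\frac1T\,\chi\big(v_3/T,\,Q_0(v)\big),$$
and the integrand is supported where $|r-\rho(v)|\ll1/T$. Given a bounded interval $I$, apply Proposition \ref{prop:siegel} to intervals slightly smaller and slightly larger than $I$. This yields
$$\lim_{T\to\infty}\frac1T\sum_{\substack{v\in\Del^\circ,\ v_3>0\\ \rho(v)\in I}}\chi\big(v_3/T,\,Q_0(v)\big)=\frac{|I|}2\int\chi.$$
The point $v/T$ has coordinates $(v_3/T,\rho(v),Q_0(v)/T^2)$, so this proves \eqref{eq:vague} over $\{v_3>0\}$. By the symmetries $v\mapsto-v$ and $J$, it holds over $\{v_3\ne0\}$ and over $\{v_1\ne0\}$. Over $\{Q_0\ne0\}$ it is trivial, because $Q_0(v/T)=Q_0(v)/T^2$. These open sets cover $\bR^3\setminus\{0\}$, and the claim follows.

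Let $B:=gB(1)$. Since $g$ preserves volume, $\mu(B)=\mathsf C_Q$. We have $\mu(sB)=s\mu(B)$ for $s>0$, and $\mu(\partial B)=0$ since $\partial B$ meets each ray once. Disregarding the zero vector and applying \eqref{eq:vague} to $(B\setminus\frac12B)\times(a,b)$, we get
$$D(T):=\frac{\widetilde N_Q(a,b,T)-\widetilde N_Q(a,b,T/2)}T\longrightarrow\tfrac12\mathsf C_Q(b-a).$$
The function $D$ vanishes near $0$, so it is bounded on $(0,\infty)$. By dominated convergence,
\[
\frac{\widetilde N_Q(a,b,T)}T=\sum_{j\ge0}2^{-j}D(2^{-j}T)\longrightarrow\mathsf C_Q(b-a).
\]
This proves Theorem \ref{thm:modified}.\qed

\subsection{Proof of Theorem \ref{thm:complete}}
We must show that $(N_Q(a,b,T)-\widetilde N_Q(a,b,T))/T$ converges. By Lemma \ref{lem:four}, the omitted vectors lie on finitely many lines and planes. Those with $Q(v)=0$ occur only if $a<0<b$. They then fill the rational isotropic lines, each of which contributes a constant multiple of $T$, up to $O(1)$.

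The other omitted vectors lie on rational degenerate planes and satisfy $Q(v)\in(a,b)\setminus\{0\}$. A line contains only finitely many integral vectors with this property, so we may treat each plane $P$ separately. Choose a basis $n_1,n_2$ of $P\cap\bZ^3$ with $Q(n_1)\ne0$. Since $P$ is degenerate, there is $\gamma\in\bR$ with
$$Q(k_1n_1+k_2n_2)=Q(n_1)(k_1+\gamma k_2)^2.$$
The condition on $v=k_1n_1+k_2n_2$ thus says that $k_1+\gamma k_2\in E$, where $E$ is a union of at most two bounded intervals. It implies that $v=k_2(n_2-\gamma n_1)+O(1)$. Hence $P$ contributes
$$\sum_{|k|\le c_PT}\omega(\gamma k)+O(1),\qquad\omega(x):=\#\big((x+\bZ)\cap E\big),$$
where $1/c_P$ is the length of $n_2-\gamma n_1$ in the norm defining $B(T)$. The function $\omega$ is a $1$-periodic step function. So the averages of $\omega(\gamma k)$ converge, by periodicity if $\gamma$ is rational and by Weyl's equidistribution theorem otherwise. Theorem \ref{thm:complete} follows.\qed

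\begin{remark}\label{rem:weaker}
Theorems \ref{thm:modified} and \ref{thm:complete} remain true if we only assume
$$\|Q-\gamma Q'\|\gg\exp(-\|Q'\|^{\vartheta})$$
for some $0<\vartheta<\frac1{20}$ and all integral $Q'$ with the signature of $Q$. The proof of Lemma \ref{lem:dioph} then gives the lower bound $\exp(-O(\|F\|^{2\vartheta}))$. Step 2 of Lemma \ref{lem:local} therefore works with $R^\beta$ replaced by $\Phi(R):=(\log(2+R))^{1/(20\vartheta)}$ in the definition of $L$. Section \ref{sec:small} uses only that
$$\sum_{j\ge1}\frac{2^{-j}R}{\Phi(2^{-j}R)}\ll\frac R{\Phi(R)}\qquad\text{and}\qquad\Psi(Y):=\sum_{j\ge0}\frac1{\Phi(2^jY)}<\infty.$$
It gives Corollary \ref{cor:W} with $\Psi(Y)$ in place of $Y^{-\beta}$. Since $\Psi(Y)\to0$ as $Y\to\infty$, the arguments of the present section are unchanged.
\end{remark}

\end{document}
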